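\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{problem}[lemma]{Problem}
\def\qed{\ifhmode\unskip\nobreak\hfill$\Box$\medskip\fi}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cZ{{\mathcal Z}}

\begin{document}

\title{Locally thin families and even covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is {\bf locally $a$-thin} if any $a$ distinct members cover
some point exactly once. Let $t(a,1)$ be the exponential growth rate of the
largest such family on $n$ points. For even $a$ its order of magnitude is $1/a$,
but for odd $a$ the known bounds differed by a factor of $\log a$.
We close this gap by proving
$$t(a,1)\le (2+o(1))/a$$
for both parities. This follows from an asymptotically sharp theorem on even covers.
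For $h>h_0(\varepsilon)$ and large $n$, among any $2^{(1+\varepsilon)n/h}$ subsets of an $n$-set
there are exactly $2h$ which cover every point an even number of times and whose
union contains a further member.
We also note that there are $2$-cancellative codes of size $2^{0.141n}$.
\end{abstract}

\section{Introduction, definitions}

Several families studied in coding theory and group testing are defined by asking
that a few members can always be told apart by points lying in only one of them.
Given distinct sets $A_1,\dots,A_a$, a {\em private point} of $A_i$ is a point of
$A_i$ that belongs to none of the others. A family $\cF\subseteq 2^{[n]}$, where
$[n]=\{1,\dots,n\}$, is {\bf locally $(a,b)$-thin} if among any $a$ distinct members
at least $b$ have a private point. Let $f(n,a,b)$ be the maximum size of such a family, and put
$$t(a,b):=\limsup_{n\to\infty}\frac1n\log f(n,a,b).$$
Logarithms are binary, and $H(x):=-x\log x-(1-x)\log(1-x)$.

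The case $(g+1,g+1)$ gives the $g$-{\em cover-free} families, in which no member lies
in the union of $g$ others. The case $(g+2,g+1)$ gives the $g$-{\em cancellative}
families studied by F\"uredi~\cite{F12}. Our main subject is the weakest requirement,
$b=1$. Such families are called {\em locally $a$-thin}.

We identify subsets of $[n]$ with vectors over the two-element field. Thus $A+B$
is the symmetric difference, and for two families $Y+\cG:=\{y+B: y\in Y,\ B\in\cG\}$.
An {\bf even cover} is a nonempty collection of distinct sets with sum $\emptyset$,
that is, one covering each point an even number of times.
We write $\binom{n}{\le m}:=\sum_{i\le m}\binom ni$.

\section{Locally thin families}

Locally thin families were investigated by Alon, Fachini, K\"orner and
Monti~\cite{AFK,AKM,FKM}. Their results, summarized in~\cite[Section~2]{F12}, are
\begin{equation}\label{eq:old}
 t(a,1)<\frac2a\quad\text{for even }a,\qquad\qquad
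 \Omega\Big(\frac1a\Big)\le t(a,1)\le O\Big(\frac{\log a}{a}\Big)\quad\text{for all }a .
\end{equation}
The lower bound comes from a random choice.

The condition concerns {\em exactly} $a$ members, so a locally $a$-thin family need
not be locally $(a-1)$-thin, and the bound for even $a$ does not pass directly to odd $a$.
Already the case $a=3$ is, after taking complements, the sunflower problem of
Erd\H os and Szemer\'edi~\cite{ESz}. There even $t(3,1)<1$ was proved only by the
polynomial method, by Naslund and Sawin~\cite{NS}.
Uniform locally thin hypergraphs were recently studied by Liu, Shangguan and
Zhang~\cite{LSZ}. As far as we know, the logarithmic gap in (\ref{eq:old}) has
remained open for odd $a$. We remove it.

\begin{thm}\label{th:thin}
As $a\to\infty$ through integers of either parity,
$$ t(a,1)\le \frac2a\left(1+O\Big(\Big(\frac{\log a}{a}\Big)^{1/3}\Big)\right).$$
Consequently $t(a,1)=\Theta(1/a)$.
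\end{thm}

For even $a$ this adds nothing to (\ref{eq:old}); the new case is that of odd $a$.
Theorem~\ref{th:thin} is derived from a stronger statement in the next section.

For $2$-cancellative codes K\"orner and Sinaimeri~\cite{KS} proved $0.11<t(4,3)\le 0.42$.
F\"uredi~\cite{F12} lowered the upper bound to $0.3219\dots$, and Qian, Wang and
Ge~\cite{QWG} raised the lower bound to $0.117$. In Section~\ref{ss:canc} we record
that a routine constant-weight random choice does better.

\begin{proposition}\label{pr:canc}\quad $t(4,3)>0.141$.
\end{proposition}

\section{Even covers and cover-free families}

No member of an even cover has a private point. The same is true of an even cover
together with one more set contained in its union, and this configuration has an odd
number of members. Our main result says that, asymptotically, it is no harder to find
than the even cover alone.

\begin{thm}\label{th:main}
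Let $k,s\ge2$ and $h\ge k+2s$ be integers. There is a constant $\gamma=\gamma(h)$
such that the following holds for every $n\geq 1$, with $m:=\lceil n/s^2\rceil$.
If $\cF\subseteq2^{[n]}$ and
\begin{equation}\label{eq:size}
 |\cF|\ \ge\ \gamma\, 2^{n/k}\binom{n}{\le m},
\end{equation}
then $\cF$ has $2h+1$ distinct members $A,E_1,\dots,E_{2h}$ such that
$$E_1+\dots+E_{2h}=\emptyset\qquad\text{and}\qquad A\subseteq E_1\cup\dots\cup E_{2h}.$$
\end{thm}

The proof occupies Sections~\ref{ss:walk}--\ref{ss:proof}.

For fixed parameters the right hand side of (\ref{eq:size}) is
$2^{(1/k+H(s^{-2})+o(1))n}$. For large $h$ take
$s=\lceil (h^2\log h)^{1/3}\rceil$ and $k=h-2s$. Then
\begin{equation}\label{eq:rate}
 \frac1k+H(s^{-2})=\frac1h+O\Big(\frac{s}{h^2}\Big)+O\Big(\frac{\log s}{s^2}\Big)
 =\frac1h\left(1+O\Big(\Big(\frac{\log h}{h}\Big)^{1/3}\Big)\right).
\end{equation}
The main term $1/h$ is best possible. Indeed, let $r=\lfloor n/h\rfloor$ and
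consider the $2^r-1$ vectors $(z,z^3,\dots,z^{2h-1})$, $z\in{\mathbf F}_{2^r}\setminus\{0\}$,
written in binary. These are the columns of the parity check matrix of a BCH code,
and any $2h$ of them are linearly independent over ${\mathbf F}_2$
(see~\cite[Chapter~9]{MS}). So they contain no even cover with $2h$ members.

\medskip
\noindent{\em Proof of Theorem~\ref{th:thin}.}\quad
Let $h=\lfloor a/2\rfloor$ and suppose that $\cF$ satisfies (\ref{eq:size}).
The sets $E_1,\dots,E_{2h}$ cover no point exactly once. Neither do
$A,E_1,\dots,E_{2h}$, since they cover each point of $A$ at least three times.
One of these two collections has $a$ members, so $\cF$ is not locally $a$-thin.
Hence $t(a,1)\le 1/k+H(s^{-2})$, and (\ref{eq:rate}) applies. \qed

Each conclusion of Theorem~\ref{th:main} is familiar on its own.
Even covers of prescribed size can be obtained by the moment argument which
Ruzsa~\cite{Ruzsa} used for symmetric linear equations.
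By the theorem of D'yachkov and Rykov~\cite{DR}, a family as large as ours has a member
covered by only $O(\sqrt{h\log h})$ others. The task is to place all these covering
members inside a single even cover, and then to control its size exactly.

We do this with a walk on a sumset that hardly grows when one more summand is added;
choosing such a sumset by pigeonhole is a standard device of additive combinatorics.
The rule which steers the walk in Section~\ref{ss:cover} is adapted from the short
proofs of the D'yachkov--Rykov bound by Ruszink\'o~\cite{Ru} and F\"uredi~\cite{F96}.
The deletion argument in Section~\ref{ss:long} is a simple form of F\"uredi's
$\Delta$-system method~\cite{F83}.

\section{Even covers from walks}\label{ss:walk}

From now until the end of Section~\ref{ss:proof} we keep the notation of
Theorem~\ref{th:main}, and put
$$K:=2^{n/k},\qquad \eta:=2^{-k-3},\qquad \Lambda:=\frac{3h+2}{\eta},\qquad
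  M:=\Big\lceil \frac{17s^2K}{\eta}\Big\rceil .$$
Take pairwise disjoint subfamilies $\cG_1,\dots,\cG_k$ of $\cF$, each of size
$\lfloor|\cF|/k\rfloor$. Since $k,s\le h$, we can choose $\gamma(h)$ so large that
(\ref{eq:size}) gives
\begin{equation}\label{eq:G}
 |\cG_i|\ge M\binom{n}{\le m}\qquad\text{and}\qquad |\cG_i|\ge 2\Lambda^kK .
\end{equation}

Let $Y_0:=\{\emptyset\}$ and $Y_i:=Y_{i-1}+\cG_i$. As $|Y_k|\le 2^n=K^k$, there is a
$j\le k-1$ with $|Y_{j+1}|\le K|Y_j|$. We have $j\ge1$ because $|Y_1|=|\cG_1|>K$.
Fix this $j$ and write $Y:=Y_j$ and $\cG:=\cG_{j+1}$. Thus
\begin{equation}\label{eq:growth}
 |Y+\cG|\le K|Y| .
\end{equation}
For each $y\in Y$ fix one representation
$$y=R_1(y)+\dots+R_j(y),\qquad R_i(y)\in\cG_i,$$
and for $y,y'\in Y$ let $D(y,y'):=\{i\in[j]: R_i(y)\ne R_i(y')\}$.

A {\em step} from $y\in Y$ to $y'\in Y$ is a pair $(B,B')$ of members of $\cG$ with
$$y+B=y'+B'.$$
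We call $B$ and $B'$ its {\em labels}. A {\em walk} of length $u$ is a sequence
$y_0,\dots,y_u\in Y$ together with steps $(B_i,B_i')$ from $y_{i-1}$ to $y_i$.
It is {\em proper} if its $2u$ labels are distinct.

\begin{fact}\label{fa:walk}
The labels of a proper walk of length $u\ge1$ from $y_0$ to $y_u$, together with the
sets $R_i(y_0)$ and $R_i(y_u)$ for $i\in D(y_0,y_u)$, form an even cover with exactly
$2u+2|D(y_0,y_u)|$ members.
\end{fact}

\noindent{\em Proof.}\quad
These sets are distinct, because $\cG_1,\dots,\cG_j,\cG$ are pairwise disjoint.
Adding the equations of the steps gives
$$\sum_{i=1}^u(B_i+B_i')=y_0+y_u=\sum_{i\in D(y_0,y_u)}\big(R_i(y_0)+R_i(y_u)\big),$$
so their sum is $\emptyset$. \qed

\section{A lemma on covering walks}\label{ss:cover}

\begin{lemma}\label{le:cover}
Let $Y^*\subseteq Y$ with $|Y^*|\ge\eta|Y|$. There are a proper walk of length $2s$
ending in $Y^*$ and a set $A\in\cG$ such that $A$ is not a label of the walk and
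$A\subseteq B_1\cup\dots\cup B_{2s}$.
\end{lemma}

\noindent{\em Proof.}\quad
We first prune $\cG$. As long as some $T\subseteq[n]$ with $|T|\le m$ is contained in
at least one, but fewer than $M$, of the remaining members, delete those members.
Each $T$ is used at most once. By (\ref{eq:G}) a nonempty family $\cG'$ remains, and
\begin{equation}\label{eq:popular}
 \text{if $T\subseteq G\in\cG'$ and $|T|\le m$, then $T$ lies in at least $M$ members of $\cG'$.}
\end{equation}

We define a random walk, and along the way we choose a {\em target} $A$.
Let $y_0$ be uniformly distributed on $Y$. For $i=1,\dots,2s$ put
$U_i:=B_1\cup\dots\cup B_{i-1}$, and carry out the following three operations.

\begin{enumerate}
\item Suppose that there is no target yet, and that some member of $\cG'$ which has not
occurred as a label has at most $sm$ points outside $U_i$. Then declare the first such
member (in a fixed order) to be the target $A$.

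\item If there is a target, let $T_i$ consist of the $\min\{m,|A\setminus U_i|\}$
smallest points of $A\setminus U_i$. Otherwise let $T_i:=\emptyset$.
Choose $B_i$ uniformly among the members of $\cG'$ containing $T_i$, and put
$x_i:=y_{i-1}+B_i$.

\item The random variables $y_{i-1}$, $B_i$ and $x_i$ are now defined. Let
$$\pi_i(y,B):=\Pr[\,y_{i-1}=y,\ B_i=B\,],\qquad \sigma_i(x):=\Pr[\,x_i=x\,]$$
be their {\em unconditional} distributions. Choose $(y_i,B_i')$ among the pairs
$(y,B)\in Y\times\cG$ with $y+B=x_i$, taking $(y,B)$ with probability
$\pi_i(y,B)/\sigma_i(x_i)$.
\end{enumerate}

By construction $(B_i,B'_i)$ is a step from $y_{i-1}$ to $y_i$. The pair $(y_i,B_i')$
has distribution $\pi_i$, so $y_i$ has the same distribution as $y_{i-1}$.
Hence every $y_i$ is uniform on $Y$, although the labels depend on the past.

By (\ref{eq:popular}), whatever the earlier choices were, $B_i$ is drawn uniformly from
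at least $M$ sets. Therefore
\begin{equation}\label{eq:pi}
 \pi_i(y,B)\le\frac1{M|Y|}\qquad\text{for all $y$ and $B$.}
\end{equation}

Next we bound the probability of a repetition. If a set $Z$ is determined by the choices
made before $B_i$ is drawn, then $\Pr[B_i=Z]\le1/M\le K/M$.
Now let $Z$ be determined by the choices made before $B_i'$ is drawn. Conditionally on
those choices, at most one of the pairs available in the third operation has second
entry $Z$. By (\ref{eq:pi}) it is taken with probability at most $1/(M|Y|\sigma_i(x_i))$.
Taking the expectation and using (\ref{eq:growth}), we get
$$\Pr[B_i'=Z]\ \le\sum_{x:\ \sigma_i(x)>0}\sigma_i(x)\cdot\frac{1}{M|Y|\,\sigma_i(x)}
 \ \le\ \frac{|Y+\cG|}{M|Y|}\ \le\ \frac KM .$$

When a label is drawn, compare it with the earlier labels, and with the target if
there is one already. There are $4s$ labels and each is compared with at most $4s$ sets.
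So the probability that any coincidence occurs is at most $16s^2K/M<\eta$.
On the other hand $\Pr[y_{2s}\in Y^*]\ge\eta$. Hence there is an outcome with
$y_{2s}\in Y^*$ and with no coincidence. Fix such an outcome. Its walk is proper.

We claim that a target is chosen in one of the first $s$ rounds. Otherwise, for each
$i\le s$ the set $B_i$, being a member of $\cG'$ that had not occurred as a label, has
more than $sm$ points outside $U_i$. This gives $|B_1\cup\dots\cup B_s|>s^2m\ge n$,
which is impossible.

When $A$ is chosen it has at most $sm$ uncovered points. Starting with that round, each
$B_i$ covers at least $m$ of them, or all that are left. Thus
$A\subseteq B_1\cup\dots\cup B_{2s}$. Finally, $A$ differs from the earlier labels by
its choice, and from the later ones because there is no coincidence. \qed

\section{A lemma on lengthening a walk}\label{ss:long}

The size of the even cover in Fact~\ref{fa:walk} depends on $D(y_0,y_u)$, which may
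change as the walk continues. We now find a large part of $Y$ on which this can be controlled.

\begin{lemma}\label{le:long}
There are $I\subseteq[j]$ and $Y^*\subseteq Y$ with $|Y^*|\ge\eta|Y|$ having the
following property. For every $y\in Y^*$ and every $\cZ\subseteq\cF$ with $|\cZ|\le3h$
there is a step $(B,B')$ from $y$ to some $y'\in Y^*$ such that
\begin{enumerate}
\item[\rm(i)] $B\ne B'$ and $B,B'\notin\cZ$,
\item[\rm(ii)] $R_i(y')\notin\cZ$ for all $i\in I$,
\item[\rm(iii)] $R_i(y')=R_i(y)$ for all $i\in[j]\setminus I$.
\end{enumerate}
\end{lemma}

\noindent{\em Proof.}\quad
Let $\Omega:=Y\times\cG$. For $J\subseteq[j]$ call two pairs $(y,B),(y',B')\in\Omega$
$J$-{\em equivalent} if
$$y+B=y'+B'\qquad\text{and}\qquad R_i(y)=R_i(y')\ \text{ for all }i\in[j]\setminus J .$$
Let $Q_J(e)$ denote the $J$-class of $e\in\Omega$. Note that $Q_\emptyset(e)=\{e\}$.
For each $e$ choose a set $J=J(e)$ which maximizes $|Q_J(e)|\,\Lambda^{-|J|}$.

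If $J(e)=\emptyset$ then $|Q_{[j]}(e)|\le\Lambda^j$. The number of $[j]$-classes is
$|Y+\cG|$. By (\ref{eq:growth}) and (\ref{eq:G}), at most
$\Lambda^jK|Y|\le|\Omega|/2$ pairs have $J(e)=\emptyset$. Hence there is a nonempty
$I\subseteq[j]$ for which $\Omega_1:=\{e: J(e)=I\}$ satisfies
$$|\Omega_1|\ge2^{-j-1}|\Omega|\ge4\eta|\Omega| .$$
By maximality, every $e\in\Omega_1$ satisfies
\begin{equation}\label{eq:max}
 |Q_I(e)|\ge\Lambda\qquad\text{and}\qquad
 |Q_{I\setminus\{i\}}(e)|\le|Q_I(e)|/\Lambda\quad\text{for all }i\in I .
\end{equation}

Starting from $\Omega_1$, apply the following two rules as long as they delete something.
If fewer than $\eta|Q|$ elements of an $I$-class $Q$ are left, delete them.
If fewer than $\eta|\cG|$ pairs with a given first entry $y$ are left, delete them.
Each class and each $y$ is emptied at most once, so altogether at most $2\eta|\Omega|$
pairs are deleted. Let $\Omega^*$ be the set of remaining pairs and $Y^*$ the set of their
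first entries. Then $|\Omega^*|\ge2\eta|\Omega|$, so $|Y^*|\ge2\eta|Y|$.

Let $y\in Y^*$ and $\cZ$ be given. By (\ref{eq:G}) we have $\eta|\cG|>3h$, so there is a
$B\notin\cZ$ with $(y,B)\in\Omega^*$. Let $Q$ be the $I$-class of this pair. Then
$$|Q\cap\Omega^*|\ge\eta|Q|=(3h+2)\,|Q|/\Lambda .$$
Say that a set $Z\in\cF$ {\em excludes} a pair $(y',B')\in Q\cap\Omega^*$ if $Z=B'$, or
if $Z=R_i(y')$ for some $i\in I$. We show that each $Z$ excludes at most $|Q|/\Lambda$ pairs.

If $Z\in\cG$, it excludes at most one pair, since $B'$ determines $y'$ within $Q$;
and $1\le|Q|/\Lambda$ by (\ref{eq:max}).
If $Z\in\cG_i$ with $i\in I$, the pairs it excludes are $(I\setminus\{i\})$-equivalent to
each other. Applying (\ref{eq:max}) to any one of them shows that there are at most
$|Q|/\Lambda$. Any other $Z$ excludes nothing.

Since $|\cZ\cup\{B\}|\le3h+1$, some pair $(y',B')\in Q\cap\Omega^*$ is excluded by no
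member of $\cZ\cup\{B\}$. Then $y'\in Y^*$, the pair $(B,B')$ is a step from $y$ to $y'$,
and (i) and (ii) hold. Property (iii) is part of $I$-equivalence. \qed

\section{Adjusting the size, the proof of Theorem~\ref{th:main}}\label{ss:proof}

Take $I$ and $Y^*$ from Lemma~\ref{le:long}. Lemma~\ref{le:cover} gives a proper walk
$y_0,\dots,y_{2s}$ with $y_{2s}\in Y^*$, and a set $A\in\cG$ which is not a label but
lies in the union of the labels. Put
$$D:=I\cup D(y_0,y_{2s}),\qquad u:=h-|D| .$$
Since $|D|\le j\le k-1$ and $h\ge k+2s$, we have $u\ge 2s+1$.

Extend the walk, one step at a time, until its length is $u$. For each new step use
Lemma~\ref{le:long}, letting $\cZ$ consist of $A$, the labels used so far, and the sets
$R_1(y_0),\dots,R_j(y_0)$. This is allowed, because the current endpoint is in $Y^*$ and
$|\cZ|\le1+2(h-1)+j\le3h$. By (i) the walk stays proper and $A$ never becomes a label.

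At least one step was added. By (ii), applied to the last step, $R_i(y_u)\ne R_i(y_0)$
for every $i\in I$. By (iii), $R_i(y_u)=R_i(y_{2s})$ for every $i\notin I$. Therefore
$$D(y_0,y_u)=I\cup D(y_0,y_{2s})=D .$$
Fact~\ref{fa:walk} now gives an even cover with exactly $2u+2|D|=2h$ members.
It contains all the labels, so its union contains $A$.
Its members are labels or belong to $\cG_1\cup\dots\cup\cG_j$, so $A$ is not one of them. \qed

\section{A remark on $2$-cancellative codes}\label{ss:canc}

A family is $2$-cancellative if it has no four distinct members with
\begin{equation}\label{eq:bad}
 C+D\subseteq A\cup B .
\end{equation}

\noindent{\em Proof of Proposition~\ref{pr:canc}.}\quad
Let $w=\lfloor2n/9\rfloor$. Condition (\ref{eq:bad}) says that no point lies in $C$ alone
and no point lies in $D$ alone. Hence, for any $x,y>0$,
$$\sum x^{|A|+|B|}\,y^{|C|+|D|}=\big((1+x)^2(1+y)^2-2y\big)^n,$$
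where the sum runs over all ordered quadruples of subsets of $[n]$ satisfying (\ref{eq:bad}).
Substitute $x=2/11$ and $y=4/9$. Four independent, uniformly chosen $w$-sets satisfy
(\ref{eq:bad}) with probability
$$P\le\Big(\frac{19849}{9801}\Big)^{n}\Big(\frac{99}{8}\Big)^{2w}\binom nw^{-4}
 =2^{-(\beta+o(1))n},$$
where
$$\beta=4H\Big(\frac29\Big)-\log\frac{19849}{9801}-\frac49\log\frac{99}{8}=0.4257\dots$$
Choose $N=\lfloor2^{0.1415n}\rfloor$ such sets independently. The expected number of
ordered quadruples of distinct indices satisfying (\ref{eq:bad}) is at most $N^4P=o(N)$.
So for some choice we can destroy all of them by deleting $o(N)$ indices.
The remaining sets are distinct, since two equal sets $C=D$ would satisfy (\ref{eq:bad})
with any two others. They form a $2$-cancellative family of size $(1-o(1))N$. \qed

\section{Conclusion, problems}

The order of magnitude of $t(a,1)$ is $1/a$, regardless of the parity of $a$.
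The constant is still unknown. The BCH example shows that no argument which produces an
even cover on at most $a$ members can go below $(2-o(1))/a$.

\begin{problem}\quad
Does $a\cdot t(a,1)$ tend to a limit, and is the limit the same along even and odd $a$?
\end{problem}

Theorem~\ref{th:main} is useful only for large $h$, and it gives nothing new about
$t(3,1)$ or $t(5,1)$. It would also be interesting to know whether, for fixed large $h$,
the exact rate $1/h$ already forces its conclusion.

Two larger questions raised in~\cite{F12} are not settled here. The first is whether a
$2$-cancellative $(2k+1)$-uniform hypergraph on $n$ vertices has $o(n^{k+1})$ edges;
for $k=1$ this is the $(7,4)$-problem of Brown, Erd\H os and S\'os. The second is the
logarithmic gap at the other end of the range of $b$,
$$\Omega\Big(\frac1{a^2}\Big)\le t(a,a)\le t(a,a-1)\le O\Big(\frac{\log a}{a^2}\Big).$$
Our method does not reach it, because an even cover needs a rate of order $1/a$.

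\small
\begin{thebibliography}{99}

\bibitem{AFK} N.~Alon, E.~Fachini and J.~K\"orner,
Locally thin set families, {\em Combin. Probab. Comput.} {\bf 9} (2000), 481--488.

\bibitem{AKM} N.~Alon, J.~K\"orner and A.~Monti,
String quartets in binary, {\em Combin. Probab. Comput.} {\bf 9} (2000), 381--390.

\bibitem{DR} A.~G.~D'yachkov and V.~V.~Rykov,
Bounds on the length of disjunctive codes,
{\em Problemy Peredachi Informatsii} {\bf 18} (1982), no.~3, 7--13.

\bibitem{ESz} P.~Erd\H os and E.~Szemer\'edi,
Combinatorial properties of systems of sets,
{\em J. Combin. Theory Ser. A} {\bf 24} (1978), 308--313.

\bibitem{FKM} E.~Fachini, J.~K\"orner and A.~Monti,
A better bound for locally thin set families,
{\em J. Combin. Theory Ser. A} {\bf 95} (2001), 209--218.

\bibitem{F83} Z.~F\"uredi,
On finite set-systems whose every intersection is a kernel of a star,
{\em Discrete Math.} {\bf 47} (1983), 129--132.

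\bibitem{F96} Z.~F\"uredi,
On $r$-cover-free families, {\em J. Combin. Theory Ser. A} {\bf 73} (1996), 172--173.

\bibitem{F12} Z.~F\"uredi,
$2$-cancellative hypergraphs and codes,
{\em Combin. Probab. Comput.} {\bf 21} (2012), 159--177; arXiv:1103.1934.

\bibitem{KS} J.~K\"orner and B.~Sinaimeri,
On cancellative set families, {\em Combin. Probab. Comput.} {\bf 16} (2007), 767--773.

\bibitem{LSZ} M.~Liu, C.~Shangguan and C.~Zhang,
Extremal problems for cancellative and locally thin hypergraphs, arXiv:2609.08858.

\bibitem{MS} F.~J.~MacWilliams and N.~J.~A.~Sloane,
{\em The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{NS} E.~Naslund and W.~Sawin,
Upper bounds for sunflower-free sets, {\em Forum Math. Sigma} {\bf 5} (2017), e15.

\bibitem{QWG} B.~Qian, X.~Wang and G.~Ge,
Improved lower bounds for strongly separable matrices and related combinatorial
structures, arXiv:2110.07381.

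\bibitem{Ru} M.~Ruszink\'o,
On the upper bound of the size of the $r$-cover-free families,
{\em J. Combin. Theory Ser. A} {\bf 66} (1994), 302--310.

\bibitem{Ruzsa} I.~Z.~Ruzsa,
Solving a linear equation in a set of integers I, {\em Acta Arith.} {\bf 65} (1993), 259--282.

\end{thebibliography}

\end{document}
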